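\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\begin{document}

\title{The Exact Throughput of Opportunistic Relaying\\ and the Price of Decentralization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A two-hop network with $n$ source--destination pairs and $m$ half-duplex relays is considered under Rayleigh fading, with fixed-rate links and interference treated as noise. Cui, Haimovich, Somekh and Poor showed that a centralized scheduler can serve between about $\frac12\log_2 n$ and $\log_2 n$ relays at once, and that a decentralized scheme attains the same order. Here the centralized optimum is determined for all $m$: as the network grows, it concentrates on at most two explicit consecutive values. In particular, serving all $m$ relays requires $(1+o(1))\sqrt\pi\,e^{1/\rho-1}2^m\sqrt m/\ln m$ sources at signal-to-noise ratio $\rho$, which exceeds the first-moment prediction by an unbounded factor. It is also shown that, with receiver channel knowledge and polylogarithmically many relays and feedback bits, no protocol supports more than $(1+o(1))\ln n$ links. The original opportunistic scheme meets this bound, so decentralization costs exactly a factor $\ln2$.
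\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} a large fading network, a few links have channels that happen to fit together, and these can operate simultaneously without any cancellation of interference. Cui \emph{et al.}\ \cite{CHSP} built a two-hop relaying scheme on this effect. With $n$ source--destination pairs it has throughput $\Theta(\log n)$ \cite[Th.~4]{CHSP}. They proved this order optimal by analyzing a genie that knows every channel. With high probability the genie can serve $(1-\epsilon)\frac12\log_2n+2$ relays at once, but not $\log_2n+2$ \cite[Th.~2]{CHSP}.

These results leave two questions open. What is the optimal throughput? Is decentralization still free when constants are counted? This paper answers both.

\subsection{Main Contributions and Related Work}

\begin{itemize}
\item The number of sources needed for $k$ simultaneous links is found within a factor $1+o(1)$ (Theorem~\ref{th:sharp}). For $m=k$ relays, the bounds of \cite{CHSP} place it only between roughly $2^k$ and $4^k$.
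\item The optimal two-hop throughput is confined to at most two explicit values, for every number of relays (Theorem~\ref{th:two}). For $m\le n$, the number of links is
\begin{equation}\label{eq:closed}
\min\Bigl\{m,\ \log_2\frac{nm}{\log n}+\log_2\min\Bigl(1,\frac{\log m}{\sqrt{\log n}}\Bigr)\Bigr\}+O(1).
\end{equation}
With $m=\lceil\log_2n\rceil$ relays this is $\log_2n-\frac12\log_2\log n+\log_2\log\log n+O(1)$. Thus neither bound of \cite[Th.~2]{CHSP} is tight.
\item Interactive protocols with little feedback support at most $(1+o(1))\log n$ links, and the scheme of \cite{CHSP} attains this constant (Theorem~\ref{th:fb}).
\end{itemize}

We know of no later work that narrows the gap in \cite[Th.~2]{CHSP}. The sequel \cite{CHSPS} gives scaling orders for other fading laws. Ebrahimi and Khandani \cite{EK} bound the number of fixed-rate links in a single-hop network, where transmitters and receivers are paired in advance. Both use first-moment converses. That method is not sharp for a relay network with few relays, because it counts schedules containing sources that are too good to exist.

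Several ideas are borrowed. The equality of total interference and total leakage is familiar from opportunistic interference alignment \cite{YSJP}. Appendix~\ref{ap:ach} uses the fragmentation method of \cite{ALWZ,FKNP}, with boundedly many rounds as in \cite{KNP}, in the planted form of \cite{MNSZ}. The proof of Theorem~\ref{th:fb} is in the spirit of distributed data processing inequalities \cite{BGMNW} and of lifting arguments \cite{GPW}.

\subsection{Organization of the Paper}

Section~\ref{sec:model} gives the model. Section~\ref{sec:cen} treats centralized scheduling, and Section~\ref{sec:fb} treats limited feedback. Section~\ref{sec:con} concludes. The appendices prove Theorem~\ref{th:sharp}.

\emph{Notation}: $\log$ is the natural logarithm, $y_\pm=\max(\pm y,0)$, and $Z$ is standard normal with cdf $\Phi$. ``Whp'' means with probability tending to one. The constant $C$ may change from line to line. We pass to subsequences freely, which is harmless in proving that a probability converges.

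\section{System Model}\label{sec:model}

The model is that of \cite{CHSP}. In Phase 1, sources transmit to relays. In Phase 2, relays forward buffered packets to destinations. All power gains are independent $\mathrm{Exp}(1)$ variables, and $\gamma_{i,r}$ is the gain from source $i$ to relay $r$. Both hops have a fixed signal-to-noise ratio $\rho$. An active node sends at $1$ bit/s/Hz, and succeeds if the signal-to-interference-plus-noise ratio (SINR) at its receiver is at least one. A receiver can therefore decode at most one transmitter.

A \emph{schedule} of size $k$ matches $k$ transmitters to $k$ receivers. It determines a $k\times k$ gain matrix $G$, with transmitters as rows and matched pairs on the diagonal. The schedule is \emph{feasible} if
\[
G_{aa}\ge 1/\rho+\sum_{b\ne a}G_{ba}\qquad(a=1,\dots,k).
\]
These $k$ events are independent, and each has probability
\[
p=e^{-1/\rho}2^{-(k-1)}.
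\]
Let $K_1$ and $K_2$ be the largest sizes of feasible schedules in the two phases. Silencing a transmitter never harms the other links, so these are the largest possible numbers of successes. We study the optimal throughput $\frac12\min\{K_1,K_2\}$ through statements that hold whp, as in \cite[Th.~2]{CHSP}.

\section{Throughput: Centralized Scheduling}\label{sec:cen}

For $2\le k\le m$, put
\[
u=\frac1k\log\binom mk,\qquad B=\Bigl(\sqrt u+\sqrt{\tfrac12\log k}\Bigr)^2,\qquad
F(x)=\min_{\theta\ge0}e^{\theta^2/2}\,\Phi(x-\theta),
\]
and define
\begin{equation}\label{eq:nstar}
F_k=F\bigl(B\sqrt{2/k}\bigr),\qquad n^*(k,m)=\frac1{p\,e^u\,F_k}.
\end{equation}

Equivalently, $F(x)=\min_\theta\E[e^{-\theta Z};Z\ge-x]$. This function is nondecreasing and log-concave, hence continuous. It satisfies
\begin{equation}\label{eq:F}
\Pr[|Z|\le x]\le F(x)\le1,\qquad e^{-x^2/2}\le \frac{\sqrt{2\pi}}{ex}F(x)\le1 .
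\end{equation}
The upper bounds come from $\theta=0$ and $\theta=1/x$. The lower bounds follow from Jensen's inequality, under the law of $Z$ given $|Z|\le x$ and under the law of $x(\mathrm{Exp}(1)-1)$, respectively.

Throughout, write
\[
\kappa=\log(np),\qquad \ell=\kappa+u=\log(n/n^*)-\log F_k .
\]
The expected number of feasible Phase 1 schedules is at most $e^{k\ell}$. If $n/n^*$ tends to a positive constant, then $-C\le\ell\le\frac12\log k$ for large $k$. If also $u=O(\log k)$, then $\ell\sim\frac12\log k$.

Finally, let $R,R'$ be independent uniform $k$-sets of relays, and let $q_t=\Pr[|R\setminus R'|=t]$. Since $\log(m/k)\le u\le1+\log(m/k)$,
\begin{equation}\label{eq:q}
q_t\le k^{2t}e^{-(k-t)u},\qquad q_t\le\binom ks e^{(1-u)s}\quad\text{for all } s\le k-t .
\end{equation}

\subsection{Phase 1: Sources to Relays}

\begin{theorem}\label{th:sharp}
Fix $\epsilon\in(0,1)$, and let $k\to\infty$ with $k\le m\le e^{0.4k}$. If $n\le(1-\epsilon)n^*(k,m)$, then $K_1<k$ whp. If $n\ge(1+\epsilon)n^*(k,m)$, then $K_1\ge k$ whp. In particular, the threshold for serving all relays is
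\[
n^*(m,m)\sim\sqrt\pi\,e^{1/\rho-1}\,\frac{2^m\sqrt m}{\log m}.
\]
\end{theorem}

\begin{IEEEproof}[Outline of proof]
Feasibility constrains the columns of $G$, but the scheduler chooses rows. Define the \emph{score} of row $a$ by
\[
\eta_a=G_{aa}-\sum_{b\ne a}G_{ab}-1/\rho-\kappa .
\]
Conditioning on the off-diagonal entries gives, for any fixed schedule,
\begin{equation}\label{eq:tail}
\Pr[\eta_a\ge y]\le e^{-y}/n\qquad(y\in\mathbb R).
\end{equation}
So large scores are scarce in the network. In a matrix conditioned to be feasible, however, the scores fluctuate on the scale $\sqrt k$. The factor $F_k$ is the cost per row of confining them to the available range.

Appendix~\ref{ap:conv} proves the converse along these lines. Appendix~\ref{ap:plant} constructs a random feasible matrix with the optimal score profile, and Appendix~\ref{ap:ach} finds such a matrix in the network.
\end{IEEEproof}

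\subsection{Phase 2: Relays to Destinations}

\begin{lemma}\label{le:p2}
In the setting of Theorem~\ref{th:sharp}, if $n\ge(1+\epsilon)n^*$, then $K_2\ge k$ whp.
\end{lemma}

\begin{IEEEproof}
Take $n=\lceil(1+\epsilon)n^*\rceil$. If $u\le\frac13\log k$, then $np\ge k^{1/7}$. Any fixed $k$ relays then all find destinations, except with probability at most $k(1-p)^n\to0$.

Otherwise $u\to\infty$, and we apply the second moment method to the number $X$ of feasible schedules. Consider schedules with relay sets $R,R'$, where $|R\setminus R'|=t$. Suppose a destination is matched to $a$ in the first and to $b$ in the second.

If $a=b$, let $Y,Y'$ be the interference from $R\setminus R'$ and $R'\setminus R$. Both links succeed with probability $p2^t\E e^{-\max(Y,Y')}$. Since $\max(Y,Y')\ge(Y+Y')/2$, this is at most $p(8/9)^t$.

If $a\ne b$, both links can succeed only if $b\notin R$ or $a\notin R'$. Say $b\notin R$. Given the first success, the interfering gains from $R$ are independent exponentials of rate $2$. Hence both links succeed with probability at most $p(2/3)^{k-2}$.

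Different destinations are independent, $k^2=o(n)$, and $k^2(2/3)^k/(np)\to0$ because $u\le0.4k$. Summing over the possible shared destinations gives
\[
\frac{\E X^2}{(\E X)^2}\le(1+o(1))\sum_tq_t\bigl(1+(8/9)^te^{u-\ell}\bigr)^{k-t}.
\]
With $y=(8/9)^{k/2}e^u$, the terms with $t\ge k/2$ sum to at most $\E(1+y)^{|R\cap R'|}\le(1+yk/m)^k=1+o(1)$. By \eqref{eq:q}, a term with $t\le k^{0.6}$ is at most $k^{2t}(e^{-u}+(1+\epsilon)^{-1})^{k-t}$. Each remaining term is at most $2^k(e^{1-u}+e(8/9)^t)^{k-t}$. Both bounds are exponentially small in $k$.
\end{IEEEproof}

\subsection{Two-Hop Communication}

Exchanging $n$ and $m$ exchanges the laws of $K_1$ and $K_2$. We may therefore assume $m\le n$. Let $k^*(x)$ be the largest $k\in[2,m]$ with $n^*(k,m)\le x$.

\begin{theorem}\label{th:two}
Fix $\epsilon\in(0,\frac14)$, and let $n\to\infty$ with $2\le m\le n$. Then whp
\[
k^*\bigl((1-\epsilon)n\bigr)\le\min\{K_1,K_2\}\le K_1\le k^*\bigl((1+\epsilon)n\bigr).
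\]
For large $n$ the two bounds differ by at most one, and both have the form \eqref{eq:closed}.
\end{theorem}

\begin{IEEEproof}
If $m$ is bounded, disjoint groups of sources or destinations give arbitrarily many independent trials. Hence $K_1=K_2=m$ whp. So let $m\to\infty$.

Since $B=\Theta(\log m)$, \eqref{eq:F} gives, uniformly in $k$ and $m$,
\begin{equation}\label{eq:order}
n^*(k,m)=\Theta\Bigl(2^k\,\frac km\,\max\Bigl\{1,\frac{\sqrt k}{\log m}\Bigr\}\Bigr).
\end{equation}
Let $k$ be either bound. If $k<m$, then $2^k\ge nm/(Ck^{3/2})\ge m^2/(Ck^{3/2})$. Thus $k\to\infty$ and $m\le e^{0.4k}$, and both facts also hold if $k=m$. Theorem~\ref{th:sharp} and Lemma~\ref{le:p2} now give the displayed inequalities.

Increasing $k$ by one changes $u$ by $O(\log k/k)$, and hence changes $F_k$ by a factor $1+o(1)$. Therefore $n^*(k+1,m)/n^*(k,m)\to2$ uniformly in $m$. As $(1+\epsilon)/(1-\epsilon)<2$, the two bounds differ by at most one. Inverting \eqref{eq:order} gives \eqref{eq:closed}.
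\end{IEEEproof}

\begin{remark}
The first moment alone predicts the threshold $1/(pe^u)$. By \eqref{eq:F}, this prediction is asymptotically correct exactly when $\log m/\sqrt k\to\infty$.
\end{remark}

\section{How Much Does Decentralization Cost?}\label{sec:fb}

Now suppose that relay $r$ knows only $\gamma_{1,r},\dots,\gamma_{n,r}$, and that the sources know no gains. In a \emph{$b$-bit protocol}, the relays broadcast $b$ bits, one at a time. The earlier bits determine who speaks next, and each bit depends on them and on the speaker's gains. The full transcript determines the active sources. Auxiliary randomness can be fixed and is ignored. The index feedback of \cite{CHSP} is a special case.

\begin{theorem}\label{th:fb}
Fix $\epsilon\in(0,1)$, and let $n\to\infty$ with $\log m\cdot\log(bm)=o(\log n)$. Under any $b$-bit protocol, whp fewer than $(1+\epsilon)\log n$ sources succeed in Phase 1. Conversely, when the scheme of \cite{CHSP} is run on $\lfloor(1-\epsilon)\log n\rfloor$ relays, whp every relay succeeds in both phases.
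\end{theorem}

\begin{IEEEproof}
\emph{Achievability.} Each relay selects its strongest source. Whp these sources are distinct, and their gains exceed $\log n-\log\log n$. The choices of the other relays are independent of the gains at relay $r$. By Chernoff's bound, the interference at $r$ exceeds $(1-\epsilon/2)\log n$ with probability $n^{-\Omega(1)}$. In Phase 2 we have $np\ge n^{0.3}$, so whp every relay is requested by a destination.

\emph{Reduction.} Let $k=\lceil(1+\epsilon)\log n\rceil$, and assume $m\ge k$. At the end of the protocol, let each relay announce which source it can decode, if any. This changes $\log(bm)$ by at most a constant factor. If $k$ sources succeed, the transcript now identifies a feasible schedule of size $k$.

Whp all gains are below $(1+\epsilon/2)\log n$. The off-diagonal entries of that schedule then sum to at most $(1-2\epsilon')k^2$, for a constant $\epsilon'>0$. Put
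\[
\psi(y)=\tfrac12\bigl(1+(1+\lambda)e^{-\lambda y}\bigr),
\]
with $\lambda\in(0,1)$ so small that $c=\frac12\log\psi(1-\epsilon')>0$. This function is decreasing and log-convex, takes values in $[\frac12,\frac32]$, and satisfies $\E\psi(\gamma_{i,r})=1$.

Let $d=\lceil(2/c)\log m\rceil=o(k)$. Take the $d$ rows with the smallest off-diagonal sums, and delete their own columns. The remaining block has average at most $1-\epsilon'$. By Jensen's inequality, there are thus a set $S$ of $d$ scheduled sources and a set $R$ of $k-d$ relays with
\begin{equation}\label{eq:bias}
\prod_{i\in S}\prod_{r\in R}\psi(\gamma_{i,r})\ge e^{cdk}.
\end{equation}
We show that this is unlikely.

\emph{Few sources are flagged.} For a set $T$ of $1$ to $d$ sources, let $\chi_{T,r}=\prod_{i\in T}(\psi(\gamma_{i,r})-1)$. Let $M_{T,r}(t)$ be its conditional mean given the first $t$ bits. \emph{Flag} all sources of $T$ as soon as $|M_{T,r}(t)|>4^{-d}/m$ for some $r$.

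Bonami's inequality \cite[Th.~9.21]{OD} states that $\|f\|_q\le(q-1)^{d/2}\|f\|_2$ for $q\ge2$ and polynomials $f$ of degree at most $d$ in independent uniform signs. Each $\psi(\gamma_{i,r})-1$ is a conditional mean of such a sign. Hence
\[
\Bigl\|\sum_Tc_T\chi_{T,r}\Bigr\|_q\le(q-1)^{d/2}\Bigl(\sum_Tc_T^2\Bigr)^{1/2}.
\]
Fix a transcript of probability $\alpha$, and take $c_T=M_{T,r}(b)$ and $q=b+1$. H\"older's inequality gives $\sum_Tc_T^2\le\alpha^{-2/q}b^d$. Averaging over the at most $2^b$ transcripts yields $\E\sum_TM_{T,r}(b)^2\le4b^d$. By Doob's inequality, the expected number of flagged sources is at most $4dm^3(16b)^d$.

List the sources in the order of flagging. At the end, append the remaining sources of the identified schedule, and then all others. Whp the schedule lies within the first $N=(bm)^{O(d)}$ positions.

\emph{Listed sources are nearly unbiased.} Given the bits so far, the gain vectors of different relays are independent. A new bit changes only the conditional law of the speaker's vector.

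Suppose source $i$ is unflagged, and let $S'$ be a set of fewer than $d$ other sources. The product $\prod_{i'\in S'}\psi(\gamma_{i',r})$ is at least $2^{-d}$. Expanding in the $\chi_{T,r}$ shows that an extra factor $\psi(\gamma_{i,r})$ multiplies its conditional mean by at most $1+1/m$. At the moment when $i$ is listed, this remains true at every relay except the last speaker, where the multiplier is at most $3/2$. The product of the multipliers over all relays is less than $5$.

Fix $R$ and $d$ positions in the list, and let $S$ be the sources in those positions. Condition at the time when the last of them is listed, remove that source, and repeat. This bounds the mean of the left side of \eqref{eq:bias} by $5^d$. Markov's inequality and a union bound leave probability at most
\[
m^k(5N)^de^{-cdk}\le\exp\bigl(-cdk/2+O(d^2\log(bm))\bigr)\to0 .
\]
\end{IEEEproof}

\begin{remark}
Let $m\ge\log_2n$ and $b\ge(\log_2n)^2$ both be polylogarithmic in $n$. The best two-hop throughput is then $(\frac12+o(1))\log n$ when Phase 1 is scheduled by a $b$-bit protocol, and $(\frac12+o(1))\log_2n$ with a genie. The ratio tends to $\log2\approx0.69$.
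\end{remark}

\section{Conclusion}\label{sec:con}

The optimal throughput of fixed-rate two-hop relaying has been located to within one link for every number of relays. With few relays, it is governed by the scarcity of sources whose direct gain exceeds their leakage. Opportunistic relaying has the best leading constant among low-feedback protocols, but falls short of the centralized optimum by a factor $\log2$. The results are asymptotic, and the centralized achievability proof gives no efficient algorithm. Larger feedback budgets, rate adaptation and power control are not treated.

\appendices

\section{The Conditioned Gain Matrix}\label{ap:Q}

Let $P$ be the law of one row of $k$ independent $\mathrm{Exp}(1)$ gains. Let $Q$ be the law of $G$ conditioned on feasibility. Under $Q$, the off-diagonal entries are exponential of rate $2$, the slacks $S_a=G_{aa}-1/\rho-\sum_{b\ne a}G_{ba}$ are $\mathrm{Exp}(1)$, and all of these are independent. Put $X_{ab}=G_{ba}-G_{ab}$ and $D_a=\sum_{b\ne a}X_{ab}$. Then
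\begin{equation}\label{eq:eta}
\eta_a=D_a+S_a-\kappa,\qquad\sum_aD_a=0 .
\end{equation}

For $a<b$, the variable $X_{ab}$ is Laplace and independent of $U_{ab}=\min(G_{ab},G_{ba})$. Enlarging the space, write $X_{ab}=\sqrt{V_{ab}}Z_{ab}$, with $V_{ab}=V_{ba}$ exponential of rate $2$ and $Z_{ab}$ standard normal, all independent.

Regard $V$ as edge weights on the complete graph. Let $\Lambda$ be its Laplacian, $\Lambda^+$ the pseudoinverse, and $\tau(V)$ the total weight of its spanning trees. Given $V$, the vector $D$ is Gaussian with covariance $\Lambda$. By the matrix-tree theorem, its density in any $k-1$ coordinates is
\[
\phi_V(d)=(2\pi)^{-(k-1)/2}\tau(V)^{-1/2}e^{-d^T\Lambda^+d/2}.
\]
For $\sum_a d_a=0$ and every vector $\theta$,
\begin{equation}\label{eq:dual}
\tfrac12d^T\Lambda^+d\ge\theta\cdot d-\tfrac12\theta^T\Lambda\theta,
\end{equation}
with equality at $\theta=\Lambda^+d$.

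\begin{lemma}\label{le:llt}
Uniformly over measurable $h:\mathbb R\to[0,1]$,
\[
\E_Q\prod_ah(D_a)\le e^{o(k)}\bigl(\E h(\sqrt{k/2}\,Z)+1/k\bigr)^k .
\]
\end{lemma}

\begin{IEEEproof}
Split the vertices $1,\dots,k-1$ into $\lfloor\sqrt k\rfloor$ ordered layers, with prescribed sizes differing by at most one. There are $N=k^{k/2}e^{o(k)}$ such partitions. For each, consider the trees that join the first layer to vertex $k$, and join every other vertex to some vertex of the preceding layer. Different partitions give different trees.

The total weight $T$ of the trees of one partition is a product of independent gamma variables, one per vertex. A gamma variable of shape $s\ge2$ and rate $2$ has mean reciprocal $2/(s-1)$, and $\E V_{ab}^{-3/4}<\infty$. Hence $\E T^{-3/4}\le(2/\sqrt k)^{3k/4}e^{o(k)}$. By convexity,
\[
\E\tau^{-3/4}\le N^{-3/4}\E T^{-3/4}\le(2/k)^{3k/4}e^{o(k)}.
\]
For $\|\theta\|_\infty\le k^{-0.4}$,
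\[
\bigl(\E e^{\frac32\theta^T\Lambda\theta}\bigr)^{1/3}=\prod_{a<b}\bigl(1-\tfrac34(\theta_a-\theta_b)^2\bigr)^{-1/3}\le e^{k\|\theta\|_2^2/4+o(k)}.
\]
By \eqref{eq:dual} and H\"older's inequality, the density of $D$ is thus at most $(\pi k)^{-k/2}e^{-\theta\cdot d+k\|\theta\|_2^2/4+o(k)}$.

Take $\theta_k=0$, and for $a<k$ take $\theta_a=2d_a/k$ clipped at $\pm k^{-0.4}$. Coordinate $a$ contributes $e^{-d_a^2/k}$ if $|d_a|\le k^{0.6}/2$, and at most $e^{-k^{-0.4}|d_a|/2}$ otherwise. Bound $h(d_k)$ by one and integrate over $d_1,\dots,d_{k-1}$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:sharp}: Converse}\label{ap:conv}

Take $n=\lfloor(1-\epsilon)n^*\rfloor$, and let $\lambda=1-1/(u+2)$. By \eqref{eq:tail}, $\E[e^{\lambda\eta_a};\eta_a\ge0]\le(u+2)/n$. Sum $\prod_{a\in J}e^{\lambda\eta_a}\one(\eta_a\ge0)$ over all $k$-sets of relays, all their subsets $J$, and all assignments of distinct sources to $J$. The sum has mean at most $e^{ku}(u+3)^k$. By Markov's inequality, whp every schedule satisfies
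\[
\sum_a(\eta_a)_+\le k(u+\Delta),\qquad\Delta=2\log(u+3)+2=o(B).
\]
Put $u_+=u+\Delta$ and $u_-=\frac12\log k+\Delta$. By \eqref{eq:eta} and $\ell\le\frac12\log k$, a feasible schedule with this property lies in the event
\[
\mathcal B=\Bigl\{\sum_a(D_a-\kappa)_+\le ku_+,\quad\sum_a(D_a-\kappa)_-\le ku_-\Bigr\}.
\]
The expected number of feasible schedules in $\mathcal B$ is at most $e^{k\ell}Q(\mathcal B)$, and $e^\ell\le(1-\epsilon)/F_k$. It suffices to prove $Q(\mathcal B)^{1/k}\le(1+o(1))F_k$.

For $\alpha_\pm>0$, let $h(y)=e^{-(y-\kappa)_+/\alpha_+-(y-\kappa)_-/\alpha_-}$. Lemma~\ref{le:llt} gives
\[
Q(\mathcal B)^{1/k}\le(1+o(1))\,e^{u_+/\alpha_++u_-/\alpha_-}\bigl(\E h(\sqrt{k/2}\,Z)+1/k\bigr).
\]
Suppose that $u/\sqrt{k/2}\to x\in[0,\infty]$.

If $x=0$, choose $\alpha_\pm=\sqrt{u_\pm}(\sqrt{u_+}+\sqrt{u_-})$. The exponent equals one, and $\int h=\alpha_++\alpha_-\sim B$. The bound is at most $(1+o(1))eB/\sqrt{\pi k}\sim F_k$.

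If $0<x<\infty$, choose $\alpha_+=\sqrt{k/2}/\theta$ and $\alpha_-=\sqrt{k/2}/\theta'$ with $\theta,\theta'>0$ fixed. The bound tends to $e^{\theta x}\E e^{-\theta(Z+x)_+-\theta'(Z+x)_-}$. Letting $\theta'\to\infty$ and minimizing over $\theta$ gives $F(x)=\lim F_k$.

If $x=\infty$, then $F_k\to1$ and there is nothing to prove. \hfill$\square$

\section{A Planted Feasible Matrix}\label{ap:plant}

Take $n=\lceil(1+\epsilon)n^*\rceil$. We may assume that one of the following holds.
\begin{itemize}
\item \emph{Regime A}: $u/\log k\to c<\infty$.
\item \emph{Regime B}: $u/\log k\to\infty$, and $u/\sqrt{k/2}\to x\in[0,\infty]$.
\end{itemize}
For a set $J$ of rows, write $I$ for its complement, $j=|J|$ and $i=k-j$. For a function $L$ of the matrix, let $L_J$ be its integral over the rows in $I$ under $P$. Set $\lambda_j=\max_{|J|=j}\sup L_J/n^j$.

\begin{lemma}\label{le:plant}
There are constants $\delta,C>0$ and a function $L\ge0$ with $1-o(1)\le\int L\,dP^k\le1$ and the following properties. It is supported on feasible matrices whose diagonal entries lie in $[0.45k,k]$ and whose other entries are below $0.45k$. Moreover,
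\begin{align}
&L_J\le(kn)^je^{\sum_{a\in J}\eta_a},\qquad\lambda_j\le e^{j(u+C\sqrt k)},\label{eq:P1}\\
&\lambda_j\le e^{k(u-\delta)-i\eta_*},\label{eq:P2}\\
&\lambda_j\le e^{(1-\delta)ku}k^{-\delta j}\quad\text{in Regime A, if }i\ge k/\log^3k.\label{eq:P3}
\end{align}
Here $\eta_*=-C\log k$ in Regime A, and $\eta_*=\max\{\delta u,u-C\sqrt k\}$ in Regime B.
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: the profile.} We choose $\xi=s\Xi$, where $\log k\le s\le\sqrt k$ and $\Xi$ is a fixed bounded variable with mean zero and bounded density. We require the relative entropy $H$ of $\xi$ with respect to $\mathcal N(0,k/2)$ to satisfy $H\le\ell-2\delta$. We also require
\begin{equation}\label{eq:prof}
\text{A: }\ \E(\Xi-\tfrac12+c+3\delta)_+\le(1-3\delta)c,\qquad\text{B: }\ \xi\ge-(1-3\delta)u .
\end{equation}
Start from the following variables $\Xi_0$ of mean zero.
\begin{itemize}
\item In Regime A, $s=\log k$ and $\Xi_0=\zeta+\frac12-c$. Here $\zeta$ has the continuous two-sided exponential density with $\E\zeta_+=c$ and $\E\zeta_-=\frac12$, which is one-sided if $c=0$. Its entropy is $1+2\log(\sqrt c+\sqrt{1/2})$.
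\item If $x=0$, then $s=u$ and $\Xi_0+1\sim\mathrm{Exp}(1)$.
\item If $0<x<\infty$, then $s=\sqrt{k/2}$ and $\Xi_0$ has density proportional to $e^{-\theta y-y^2/2}\one(y\ge-x)$, with $\theta$ the minimizer defining $F(x)$.
\item If $x=\infty$, then $s=\sqrt{k/2}$ and $\Xi_0=Z$.
\end{itemize}
In each case $s\Xi_0$ has relative entropy $-\log F_k+o(1)=\ell-\log(1+\epsilon)+o(1)$. Multiply $\Xi_0$ by a constant slightly below one, condition it on a large bounded interval, and recenter. This changes the relative entropy arbitrarily little. It also gives \eqref{eq:prof} for small $\delta$; in Regime A the strict gain comes from convexity.

\emph{Step 2: the planted law.} Let $\xi_1,\dots,\xi_k$ be independent copies of $\xi$, with density $h$ and average $\bar\xi$. Let $\nu$ be the density of $(\xi_a-\bar\xi)_a$ in $k-1$ coordinates. Define $dQ^*=g\,dQ$ by
\[
g=\frac{\nu(D)}{\phi_V(D)}\prod_a\frac{\one(S_a\le\sqrt{\log k})}{1-e^{-\sqrt{\log k}}}.
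\]
Under $Q^*$, the weights $V$ keep their law, and $D_a=\xi_a-\bar\xi$ is independent of $V$. Given $(V,D)$, the variables $X$ have the same conditional law as under $Q$.

Put $\theta=\Lambda^+D$. Let $W_J$ be the sum of $X_{ab}(\theta_a-\theta_b)$ over the edges $\{a,b\}$ that meet $J$. We claim that the following hold whp under $Q^*$.
\begin{enumerate}
\item[(i)] All weighted degrees and all nonzero eigenvalues of $\Lambda$ are $(1+o(1))k/2$. Every vertex $a$ has $\sum_bV_{ab}^2\le k$, and has at most $k/10$ edges of weight below $1/100$. Inside every set of at least $k/\log^3k$ vertices, the average of $\log V_{ab}$ is at least $-4$.
\item[(ii)] $g\le e^{k(\ell-\delta)}$.
\item[(iii)] $\eta_*\le\eta_a\le u+C\sqrt k$ for all $a$. In Regime A, also $\sum_a(\eta_a+2\delta\log k)_+\le(1-\delta)ku$.
\item[(iv)] $W_J\le Cj\sqrt{\log k}$ for all $J$.
\end{enumerate}

For the eigenvalues in (i), use $\E\operatorname{tr}(V-\E V)^4=O(k^3)$. The conditions at single vertices follow from fourth moments and a union bound. The last condition follows from a union bound over sets, using $e^{-2}\E V_{ab}^{-1/2}=e^{-2}\sqrt{2\pi}<1$.

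For (ii), the conditional density of $\bar\xi$ given $D$ is $k\prod_ah(\xi_a)/\nu(D)$. It is supported on an interval of length $O(\sqrt k)$, so whp it is at least $1/k$. Thus $\nu(D)\le k^2\prod_ah(\xi_a)$. By (i), $\phi_V(D)\ge(\pi k)^{-k/2}\exp(-\sum_a\xi_a^2/k-o(k))$. The law of large numbers now gives $\log g\le k(H+o(1))$.

For (iii), note that whp $\eta_a=\xi_a-\kappa+o(s)$ uniformly in $a$. Also $\kappa=(\frac12-c+o(1))\log k$ in Regime A, and $\kappa=-u+O(\log k)$ in Regime B. Apply \eqref{eq:prof} and the law of large numbers.

For (iv), we have $\|D\|_\infty\le C\sqrt k$, so (i) gives $\|\theta\|_2\le C$. The equation $\theta_a\sum_bV_{ab}=D_a+\sum_bV_{ab}\theta_b$ and Cauchy--Schwarz then give $\|\theta\|_\infty\le C/\sqrt k$. Given $(V,D)$, the vector $X$ is Gaussian with means $V_{ab}(\theta_a-\theta_b)$ and covariance at most $\operatorname{diag}(V)$. Hence $W_J$ is Gaussian with mean and variance at most $Cj$. For a large enough constant, the bound in (iv) fails for a given $J$ with probability at most $k^{-2j}$. A union bound finishes the claim.

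Let $\mathcal G_0$ be the event that (i)--(iv) hold.

\emph{Step 3: conditioning on some rows.} Suppose $i\ge k/\log^3k$. Let $\mathcal F_J$ be generated by $V$, $U$, the slacks in $J$, and the variables $X_{ab}$ on edges meeting $J$. It determines the rows in $J$, and also $D_J$. We show that
\begin{equation}\label{eq:cond}
\E_Q[g\one_{\mathcal G_0}\mid\mathcal F_J]\le k^{j/2}e^{Cj\sqrt{\log k}}.
\end{equation}

Let $V'$ be the weights inside $I$, and let $\Lambda'$ be their Laplacian. Given $\mathcal F_J$, the vector $D_I$ is a known translate of $z=(\sum_{b\in I\setminus\{a\}}X_{ab})_{a\in I}$, which has density $\phi_{V'}$. The marginal density of $D_J$ under $\nu$ is at most $(k/i)(\sup h)^j\le1$. So the left side of \eqref{eq:cond} is at most $2^j$ times the supremum over $\mathcal G_0$ of $\phi_{V'}(z)/\phi_V(D)$.

We have $\theta\cdot D-\theta_I\cdot z=W_J$ and $\theta^T\Lambda\theta\ge\theta_I^T\Lambda'\theta_I$. Applying \eqref{eq:dual} to both graphs gives
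\[
\phi_{V'}(z)/\phi_V(D)\le(2\pi)^{j/2}\bigl(\tau(V)/\tau(V')\bigr)^{1/2}e^{W_J}.
\]
By (iv), it remains to prove that $\tau(V)/\tau(V')\le(Ck)^j$.

If $j>k/2$, Hadamard's inequality gives $\tau(V)\le k^k$. The arithmetic--geometric mean inequality over the $i^{i-2}$ trees on $I$, together with (i), gives $\tau(V')\ge i^{i-2}e^{-4i}$. These imply the bound.

If $j\le k/2$, delete the row and column of some $r\in I$ from both Laplacians. The diagonal entries of the inverse of the reduced $\Lambda'$ are the effective resistances to $r$ in $V'$. They are at most $C/k$, because by (i) any two vertices of $I$ are joined in $I$ by at least $k/4$ two-edge paths whose weights are at least $1/100$. The $I$-block of $\Lambda$ is $\Lambda'$ plus a nonnegative diagonal matrix of trace at most $jk$. The inequalities of Fischer and Hadamard, and $\det(\mathrm{Id}+A)\le e^{\operatorname{tr}A}$ for positive semidefinite $A$, give $\tau(V)\le k^j\tau(V')e^{Cj}$. This proves \eqref{eq:cond}.

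Under $Q$, a given row violates the entry bounds of the lemma with probability $e^{-\Omega(k)}$. By \eqref{eq:cond} with $j=1$, adding these bounds to $\mathcal G_0$ gives an event $\mathcal G$ with $Q^*(\mathcal G)\to1$. Let $L$ be the $P^k$-density of the law of $G$ under $Q^*$ restricted to $\mathcal G$.

\emph{Step 4: the marginals.} Consider the rows in $J$ under $Q$. Given their off-diagonal entries, their diagonal entries are independent. Each is a translate of the sum of an $\mathrm{Exp}(1)$ variable and a gamma variable of shape $i$ and rate $2$, so its density is at most $\min\{1,C/\sqrt i\}$. Also,
\begin{equation}\label{eq:w}
e^{G_{aa}}\prod_{b\ne a}2e^{-G_{ab}}=ne^{\eta_a}.
\end{equation}
Hence the $Q$-density of these rows with respect to $P^J$ is at most $\min\{1,C/\sqrt i\}^j\prod_{a\in J}ne^{\eta_a}$.

For $i\ge k/\log^3k$, combining this with \eqref{eq:cond} yields
\[
L_J\le n^j\exp\Bigl(\sum_{a\in J}\eta_a+Cj\sqrt{\log k}\Bigr).
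\]
With (iii), this proves \eqref{eq:P1} and \eqref{eq:P3}. For smaller $i$, \eqref{eq:P1} follows from $g\le e^{k\ell}\le k^j$ on $\mathcal G$.

Finally, (ii) gives $L\le p^{-k}e^{k(\ell-\delta)}=n^ke^{k(u-\delta)}$. On the support of $L$, each row of $I$ has score at least $\eta_*$. Integrating these rows with \eqref{eq:tail} proves \eqref{eq:P2}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:sharp}: Achievability}\label{ap:ach}

We may assume either that $u$ is bounded away from zero, or that $u\to0$.

\subsection{$u$ Bounded Away from Zero}

List each relay set in increasing order, and let $Y$ be the average of $L(G)$ over all schedules. Then $\E Y\to1$, and it suffices to prove $\E Y^2\le1+o(1)$. Pairs of schedules with no common source are independent and contribute at most one.

Consider a pair with relay sets $R,R'$, where $|R\setminus R'|=t$, and with $j\ge1$ common sources. By the entry bounds, the product $L(G)L(G')$ vanishes unless each common source either keeps its relay or moves from $R\setminus R'$ to $R'\setminus R$. If $j'$ sources move, then $j'\le t$ and $j-j'\le k-t$. Since $k^2=o(n)$, the proportion of such pairs is at most $2q_t\binom kjk^{j'}n^{-j}$.

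Condition on all gains of the common sources. This gives $\E[L(G)L(G')]=\E[L_JL_{J'}]$, where $J$ and $J'$ are their positions in the two schedules. We claim that
\begin{equation}\label{eq:pair}
\E[L_JL_{J'}]\le n^j\lambda_j\min\bigl\{1,\ k^{2j}(8/9)^{jt}e^{-0.45kj'}\bigr\}.
\end{equation}
The first bound holds because $\E L_{J'}\le1$. For the second, bound each of $L_J,L_{J'}$ by the geometric mean of $n^j\lambda_j$ and the first bound in \eqref{eq:P1}. By \eqref{eq:w}, the expectation then factors over the entries, with $\gamma\sim\mathrm{Exp}(1)$:
\begin{itemize}
\item a shared off-diagonal entry gives $\E[2e^{-\gamma}]=1$;
\item an unshared off-diagonal entry gives $\E\sqrt{2e^{-\gamma}}=\sqrt{8/9}$;
\item a shared diagonal entry gives at most $\E[e^\gamma;\gamma\le k]=k$;
\item an unshared diagonal entry gives at most $\E[e^{\gamma/2};\gamma\ge0.45k]=2e^{-0.225k}$.
\end{itemize}
Multiplying these proves \eqref{eq:pair}.

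There are $O(k^3)$ triples $(t,j,j')$. We show that each contributes at most $e^{-\Omega(k^{0.6})}$.

\emph{Case 1: $t\ge k^{0.6}$.} Use \eqref{eq:q} with $s=j-j'$, then \eqref{eq:P1} and the second bound in \eqref{eq:pair}. The contribution is at most
\[
\exp\bigl(j'(u-0.45k)+Cj\sqrt k-jt\log(9/8)\bigr)\le e^{-t/10}.
\]

In the remaining cases $t<k^{0.6}$, so \eqref{eq:q} gives $q_tk^{j'}\le e^{-(k-t)u+o(k)}$.

\emph{Case 2: Regime A.} Here $tu=o(k)$. Use \eqref{eq:P2} if $i<k/\log^3k$. Otherwise use \eqref{eq:P3} and $\binom kjk^{-\delta j}\le(1+k^{-\delta})^k=e^{o(k)}$. Either way $\binom kj\lambda_j\le e^{ku-\Omega(k)}$, and the first bound in \eqref{eq:pair} suffices.

\emph{Case 3: Regime B, $i\le t$.} The $t$ columns of $G'$ in $R'\setminus R$ are independent of $G$, and all of their links must succeed. Hence $\E[L(G)L(G')]\le p^t\sup L$. By \eqref{eq:P2}, the contribution is at most
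\[
e^{-\delta k+o(k)}n^i(pe^u)^t\le e^{-\delta k+o(k)}e^{t\ell}=e^{-\delta k+o(k)}.
\]

\emph{Case 4: Regime B, $i>t$.} Put $\eta'=\eta_*-\log k$, so that $\eta'\ge\max\{\delta u/2,u-C\sqrt k\}$. By \eqref{eq:P2} and $\binom kj\le k^i$, the contribution is at most $e^{-\delta k+o(k)+tu-i\eta'}$ times the minimum in \eqref{eq:pair}. If $j\le k/2$, then $tu\le i\eta'$. If $j>k/2$, then $tu-i\eta'\le Ct\sqrt k$. This is $o(k)$ when $t\le k^{0.4}$. When $t>k^{0.4}$, it is absorbed by $k^{2j}(8/9)^{jt}\le e^{-kt/20}$.

Thus $\Pr[Y>0]\ge(\E Y)^2/\E Y^2\to1$.

\subsection{$u$ Tending to Zero}

Here $n^*(k,m)\sim n^*(k,k)$. After discarding relays and reducing $\epsilon$, we may assume $m=k$, so that $u=0$ and Regime A holds.

We expose the sources in $q=\lceil2/\delta\rceil$ rounds. Round $s=0,\dots,q-1$ supplies an independent Poisson process $\Pi_s$ of rows with intensity $N_sP$. We take $N_0=e^{-\delta/2}n$, and $N_s=n/\log k$ for $s\ge1$. Whp fewer than $n$ rows are used in total.

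Put $r_s=k^{1-s\delta/2}$, so that $r_q\le1$. For every $s<q$,
\begin{equation}\label{eq:Sigma}
\Sigma_s:=\sum_{r_{s+1}\le j\le r_s}\binom{\lfloor r_s\rfloor}j\lambda_j\Bigl(\frac n{N_s}\Bigr)^j\to0 .
\end{equation}
Indeed, if $i\ge k/\log^3k$, then \eqref{eq:P3} bounds the $j$th term by $(ek^{-\delta/2}\log k)^j$. The other terms occur only for $s=0$, and \eqref{eq:P2} bounds each of them by $e^{-\delta k/2+o(k)}$.

Independently of the processes, draw an auxiliary matrix $x$ from the measure $L\,dP^k$, whose mass is $1-o(1)$. Call a collection of rows a \emph{fragment} at time $s$ if, together with $\Pi_0,\dots,\Pi_{s-1}$, it contains the rows of a feasible matrix. Let $J_s(x)$ be a smallest set $J$ for which $x_J$ is a fragment, with ties broken by a fixed rule. Initially $|J_0(x)|\le k=r_0$. We claim that the event
\[
|J_s(x)|\le r_s,\qquad|J_{s+1}(x)|\ge r_{s+1}
\]
has measure at most $2\sqrt{\Sigma_s}$.

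Condition on the earlier rounds, and write $\Pi=\Pi_s$ and $N=N_s$. For $|J|\le r_s$, let $\mu(J,y)$ be the $P^J$-density of $y=x_J$ on the event $J_s(x)=J$. Choose it to vanish unless $y$ is a fragment whose rows satisfy the entry bounds of Lemma~\ref{le:plant}. Define
\[
\mathcal Z(\Pi)=\sum_JN^{-|J|}\sum_{y}\mu(J,y),
\]
where $y$ ranges over $J$-indexed tuples of distinct points of $\Pi$.

The Mecke formula \cite[Th.~4.4]{LP} states that $\E\sum_yf(y,\Pi)=N^{|J|}\int\E f(y,\Pi\cup y)\,dP^J(y)$ for $f\ge0$. Let $(J,y)$ have measure $\mu$, independently of $\Pi$. The event $\mathcal Z(\Pi\cup y)\le\sqrt{\Sigma_s}$ then has measure
\[
\E\bigl[\mathcal Z(\Pi);\,\mathcal Z(\Pi)\le\sqrt{\Sigma_s}\bigr]\le\sqrt{\Sigma_s}.
\]

Let $\mathcal Z'$ be the part of $\mathcal Z(\Pi\cup y)$ from tuples that use at least $r_{s+1}$ rows of $y$. By the entry bounds, each such row can be used only in its own position. For any $J'$, the marginal on $J'$ of $\sum_{J''\supseteq J'}\mu(J'',\cdot)$ is at most $L_{J'}$. A second use of the Mecke formula therefore gives, for almost every $y$,
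\[
\E\mathcal Z'\le\sum_{J'\subseteq J,\ |J'|\ge r_{s+1}}N^{-|J'|}L_{J'}(y_{J'})\le\Sigma_s .
\]
By Markov's inequality, $\mathcal Z(\Pi\cup y)>\sqrt{\Sigma_s}\ge\mathcal Z'$ outside a set of measure $2\sqrt{\Sigma_s}$. In that case some fragment at time $s$ consists of points of $\Pi$ and fewer than $r_{s+1}$ rows of $x$. Hence $|J_{s+1}(x)|<r_{s+1}$, which proves the claim.

By \eqref{eq:Sigma}, the event $J_q(x)=\emptyset$ has measure $1-o(1)$. On this event the exposed sources alone contain a feasible schedule. This completes the proof of Theorem~\ref{th:sharp}. \hfill$\square$

\end{document}
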